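\documentclass[11pt,leqno]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\TN}{\mathcal T_N}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\per}{\mathrm{per}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\allowdisplaybreaks

\title{A Short Proof of Uniform Subharmonic Stability\\ for Lugiato-Lefever Periodic Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

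\begin{document}

\maketitle

\begin{abstract}
Haragus, Johnson, Perkins and de Rijk proved that a diffusively spectrally stable $T$-periodic stationary solution of the Lugiato-Lefever equation is nonlinearly stable against $NT$-periodic perturbations, with a smallness threshold and algebraic decay rates that do not depend on $N$. Their argument passes through a quasilinear equation and recovers the lost derivatives by a nonlinear damping estimate. We give a short, self-contained proof of the same theorem in which no derivative is lost. The phase modulation is a trigonometric polynomial defined by an ordinary differential equation. With this choice the linear part of the equation for the remainder is exponentially stable, uniformly in $N$. The decay of the phase then follows from scalar differential equations, obtained by testing against adjoint Bloch waves that are modulated by the phase itself.
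\end{abstract}

\paragraph{Keywords:} Lugiato-Lefever Equation; Periodic Waves; Diffusive Stability; Phase Modulation.

\paragraph{Subject Class:} 35B35; 35B10; 35Q55.

\section{Introduction}

This paper concerns the long-time behavior of complex-valued solutions $\psi(x,t)$, with $x\in\R$ and $t\geq0$, of the Lugiato-Lefever equation (LLE)
\begin{equation}\label{e:LLE}
\psi_t=-\ri\beta\psi_{xx}-(1+\ri\alpha)\psi+\ri|\psi|^2\psi+F,
\end{equation}
where $\alpha\in\R$, $\beta\in\R\setminus\{0\}$ and $F>0$. The equation was introduced in~\cite{LL} to describe a driven optical cavity with a Kerr nonlinearity, and it is now a standard model for frequency combs.

We fix a smooth $T$-periodic stationary solution $\phi$ and consider subharmonic perturbations, that is, perturbations of period $NT$ with $N\in\N$. Haragus, Johnson, Perkins and de Rijk~\cite{HJPR} showed that spectral stability of $\phi$ implies nonlinear stability with constants independent of $N$. Our purpose is to give a simpler proof of their theorem.

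\subsection{Spectral Stability Assumptions}

Identify $\C$ with $\R^2$, so that multiplication by $\ri$ becomes the matrix $\J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then~\eqref{e:LLE} reads
\begin{equation}\label{e:sys}
\psi_t=\D\psi_{xx}+f(\psi),\qquad \D=-\beta\J,\qquad f(\psi)=-\psi+(|\psi|^2-\alpha)\J\psi+(F,0)^\top .
\end{equation}
The linearization about $\phi$ is
\begin{equation}\label{e:A}
\A=\D\partial_x^2+f'(\phi)=-I+\J(-\beta\partial_x^2+S),\qquad S=(|\phi|^2-\alpha)I+2\phi\phi^\top .
\end{equation}
Note that the matrix $S$ is real and symmetric. We have $\D\phi''+f(\phi)=0$, and hence $\A\phi'=0$. The Bloch operators $\A_\xi=\re^{-\ri\xi x}\A\,\re^{\ri\xi x}$ act on $L^2_\per(0,T)$ with domain $H^2_\per(0,T)$ and have compact resolvent. Our hypothesis is that of~\cite{HJPR}.

\begin{definition}\label{D:stab}
The wave $\phi$ is \emph{diffusively spectrally stable} if
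\begin{enumerate}
\item[(i)] the spectrum of $\A$ on $L^2(\R)$ lies in $\{\Re z<0\}\cup\{0\}$;
\item[(ii)] for some $\theta>0$ and all $\xi\in[-\pi/T,\pi/T)$, the spectrum of $\A_\xi$ lies in $\{\Re z\leq-\theta\xi^2\}$;
\item[(iii)] $0$ is an algebraically simple eigenvalue of $\A_0$, with eigenfunction $\phi'$.
\end{enumerate}
\end{definition}

Conditions of this kind go back to Schneider~\cite{Sch}. Lugiato-Lefever waves that satisfy them are constructed in~\cite{DH,BdR}.

\subsection{Prior Stability Results}

For fixed $N$ there is a spectral gap, and the method of Stanislavova and Stefanov~\cite{SS} gives exponential convergence to a translate of $\phi$. The gap closes as $N\to\infty$. Haragus, Johnson and Perkins~\cite{HJP} obtained algebraic linear estimates that are uniform in $N$, and Johnson and Perkins~\cite{JP} proved a uniform nonlinear result for reaction-diffusion systems.

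The nonlinear theory of periodic waves commonly uses a phase modulation $\gamma(x,t)$ and the \emph{inverse-modulated} perturbation $\psi(x-\gamma,t)-\phi(x)$; see~\cite{DSSS,JNRZ}. This perturbation solves a quasilinear equation, and the LLE has no smoothing to compensate. For localized perturbations, the loss of derivatives was overcome in~\cite{HJPR0} by tame estimates on $\psi-\phi$, at the cost of smoother data. Zumbrun~\cite{Zum} instead proved a nonlinear damping estimate for the \emph{forward-modulated} perturbation $\psi(x,t)-\phi(x+\gamma)$ and compared the norms of the two perturbations. The proof in~\cite{HJPR} follows Zumbrun's route, as does the later work of Alexopoulos~\cite{Ale} on sums of co-periodic and localized perturbations.

\subsection{Goal of the Paper and Method of Proof}

We work only with $w=\psi-\phi(x+\gamma)$, whose equation is semilinear. The obstacle is that this equation contains terms of size $|\gamma||w|$. At the expected rates $\|\gamma\|_{L^2}\sim t^{-1/4}$ and $\|w\|_{L^2}\sim t^{-3/4}$, their $L^1$-norm is of order $t^{-1}$, which is not integrable in time. Two devices remove the obstacle.

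First, we define the phase by the feedback law $\gamma_t=\Pi w$, where the finite-rank operator $\Pi$ extracts the critical Bloch coefficients. The linear part of the equation for $w$ becomes $\A-\phi'\Pi$, which is \emph{exponentially} stable uniformly in $N$. Terms of size $|\gamma||w|$ are then harmless in that equation, and $w$ decays as fast as $\gamma_x$.

Second, to estimate $\gamma_x$ we test the equation against adjoint Bloch waves evaluated at $x+\gamma$. This gives scalars $p_\xi$ that satisfy $\dot p_\xi=\lambda(\xi)p_\xi$, where $\lambda(\xi)$ is the critical eigenvalue, up to errors quadratic in $w$ and $\gamma_x$. The undifferentiated phase does not appear in the bound for these errors.

Several ideas here have precedents. The forward-modulated perturbation is taken from~\cite{Zum,HJPR}, and $\Pi$ is a mode filter in the sense of~\cite{Sch}. Kr\"uger and Stannat~\cite{KS} track the scalar phase of a stochastic front by a relaxation equation, and our feedback law is a spatially extended analogue. De Rijk and van Winden~\cite{dRvW} simplify the local theory for the modulation of planar fronts by defining it through a forced equation. Nonlinear changes of variables that decouple the phase appear in the normal forms of~\cite{GS,SW}. The use of high-frequency resolvent bounds and the Gearhart-Pr\"uss theorem for the LLE is due to~\cite{SS,HJP}. Finally, the cancellation behind the equation for $p_\xi$ is the one that makes inverse modulation work; see Remark~\ref{R:inverse}. Our contribution is to use this cancellation only against smooth test functions, and to leave all control of regularity to an exponentially stable semigroup.

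\subsection{Main Result}

Write $L^p_N=L^p_\per(0,NT)$ and $H^m_N=H^m_\per(0,NT)$, with the usual unnormalized norms. The following is the main theorem of~\cite{HJPR}, with the same hypotheses, regularity and rates.

\begin{theorem}[Uniform Subharmonic Stability]\label{T:main}
Let $\phi$ be a smooth, $T$-periodic, diffusively spectrally stable stationary solution of~\eqref{e:LLE}. There are $\varepsilon,M>0$ with the following property. If $N\in\N$, $v_0\in H^2_N$ and
\[
E_0:=\|v_0\|_{L^1_N}+\|v_0\|_{H^2_N}<\varepsilon,
\]
then~\eqref{e:LLE} has a global classical solution $\psi\in C([0,\infty),H^2_N)\cap C^1([0,\infty),L^2_N)$ with $\psi(0)=\phi+v_0$. Moreover, there are $\sigma_\nl\in\R$ and $\gamma_\nl\in C([0,\infty),H^4_N)\cap C^1([0,\infty),H^2_N)$ such that, for all $t\geq0$,
\begin{align}
\|\psi(t)-\phi\|_{H^2_N},\ |\sigma_\nl|&\leq ME_0,\label{e:m1}\\
\left\|\psi(t)-\phi\left(\cdot+\tfrac1N\sigma_\nl\right)\right\|_{H^2_N},\ \left\|\gamma_\nl(t)-\tfrac1N\sigma_\nl\right\|_{L^2_N}&\leq ME_0(1+t)^{-\frac14},\label{e:m2}\\
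\left\|\psi(t)-\phi(\cdot+\gamma_\nl(\cdot,t))\right\|_{H^2_N},\ \|\partial_x\gamma_\nl(t)\|_{H^3_N},\ \|\partial_t\gamma_\nl(t)\|_{H^2_N}&\leq ME_0(1+t)^{-\frac34}.\label{e:m3}
\end{align}
\end{theorem}

Our proof dispenses with the quasilinear equation, the damping estimate and the comparison of the two modulated perturbations. It also needs no algebraic decomposition of $\re^{\A t}$, no separate temporal modulation, and no implicit integral system for the phase. Three textbook results are used without proof: perturbation theory for a simple eigenvalue, local existence for semilinear equations, and the Gearhart-Pr\"uss theorem. Each is stated where it is needed. No result from the literature on the LLE is assumed.

\subsection{Outline of the Paper}

Section~\ref{S:lin} introduces $\Pi$ and states the linear estimates. Section~\ref{S:scheme} defines the phase and derives the equations for $w$ and $p_\xi$. Theorem~\ref{T:main} is proved in Section~\ref{S:proof}. Appendix~\ref{S:app} contains the proof of the semigroup bound.

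\subsection{Notation}

We write $\|\cdot\|$ for the norm of $L^2_N$, and an integral without limits is taken over $x\in[0,NT]$. The product $a\cdot b=a_1b_1+a_2b_2$ on $\C^2$ is bilinear. Fourier coefficients are $\hat u(\xi)=\int\re^{-\ri\xi x}u$. The relation $a\lesssim b$ means $a\leq Cb$ with $C$ independent of $N$, $\xi$, $t$ and the data. Since $\|u\|_{L^\infty}^2\leq T^{-1}\|u\|^2+2\|u\|\|u'\|$, we have $\|u\|_{L^\infty}\lesssim\|u\|_{H^1_N}$ and $\|uv\|_{H^2_N}\lesssim\|u\|_{H^2_N}\|v\|_{H^2_N}$.

\section{Uniform Linear Estimates}\label{S:lin}

The transpose of $\A_\xi$ for the pairing $\int_0^Tu\cdot v\de x$ is $\D^\top(\partial_x-\ri\xi)^2+f'(\phi)^\top$. It has the same eigenvalues as $\A_\xi$, with the same multiplicities. By (iii), at $\xi=0$ it has a real null vector whose pairing with $\phi'$ is nonzero. A simple isolated eigenvalue of a holomorphic family of operators with common domain continues holomorphically, together with an eigenvector~\cite[Chapter~VII, \S\S1--2]{Kato}. Hence there is $\xi_0\in(0,\pi/T)$ such that the transpose has eigenpairs $(\lambda(\xi),\zeta_\xi)\in\C\times H^2_\per(0,T)$, continuous on $|\xi|\leq\xi_0$, with
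\[
\lambda(0)=0,\qquad \Re\lambda(\xi)\leq-\theta\xi^2,\qquad \zeta_{-\xi}=\overline{\zeta_\xi},\qquad \ell_\xi(\phi')=1,\quad\text{where}\quad \ell_\xi(U):=\frac1T\int_0^T\zeta_\xi\cdot U\de x .
\]
Here the inequality is (ii), and the eigenpairs for $\xi<0$ are defined by conjugation. The adjoint Bloch waves $g_\xi=\re^{-\ri\xi x}\zeta_\xi$ solve
\begin{equation}\label{e:g}
\D^\top g_\xi''+f'(\phi)^\top g_\xi=\lambda(\xi)g_\xi .
\end{equation}
They are therefore smooth, and $\|g_\xi\|_{W^{2,\infty}}\lesssim1$.

Let $\Omega_N=\{\xi\in[-\pi/T,\pi/T):\re^{\ri\xi NT}=1\}$ and $\Lambda_N=\Omega_N\cap[-\xi_0,\xi_0]$. Let $\TN$ be the space of real trigonometric polynomials with frequencies in $\Lambda_N$. For a family $a=(a_\xi)_{\xi\in\Lambda_N}$ of complex numbers, put
\[
|a|_N=\Big(\frac1{NT}\sum_{\xi\in\Lambda_N}|a_\xi|^2\Big)^{1/2}.
\]
Since $\Omega_N$ has $N$ elements, $|a|_N\lesssim\max_\xi|a_\xi|$. Parseval's identity gives, for each fixed $m$,
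\begin{equation}\label{e:bern}
\|\gamma\|=|\hat\gamma|_N,\qquad\|\gamma_x\|=|\xi\hat\gamma|_N,\qquad\|\gamma\|_{H^m_N}+\|\gamma\|_{W^{m,\infty}}\lesssim\|\gamma\|,\qquad\gamma\in\TN .
\end{equation}

For $u\in L^2_N$ we define the scalar function
\[
\Pi u=\frac1{NT}\sum_{\xi\in\Lambda_N}\re^{\ri\xi x}\int g_\xi\cdot u .
\]
It belongs to $\TN$ if $u$ is real. By Fourier series, $L^2_N$ is the orthogonal sum of the spaces $\re^{\ri\xi x}L^2_\per(0,T)$, $\xi\in\Omega_N$. On these summands, $\Pi(\re^{\ri\xi x}U)$ equals $\re^{\ri\xi x}\ell_\xi(U)$ if $\xi\in\Lambda_N$ and vanishes otherwise. Consequently,
\begin{equation}\label{e:Pi}
\|\Pi u\|\lesssim\|u\|\quad\text{for }u\in L^2_N,\qquad\Pi(\phi'\gamma)=\gamma\quad\text{for }\gamma\in\TN .
\end{equation}

Subtracting $\phi'\Pi$ from $\A$ moves the critical eigenvalues from $\lambda(\xi)$ to $\lambda(\xi)-1$. This leads to the only semigroup bound we need, which is proved in Appendix~\ref{S:app}.

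\begin{proposition}[Exponential Stability]\label{P:lin}
Let $\B=\A-\phi'\Pi$, acting on $L^2_N$ with domain $H^2_N$. There is $\mu>0$, independent of $N$, such that
\[
\|\re^{\B t}u\|_{H^2_N}\lesssim\re^{-\mu t}\|u\|_{H^2_N},\qquad u\in H^2_N,\ t\geq0.
\]
\end{proposition}

The algebraic rates in Theorem~\ref{T:main} come from two Gaussian sums.

\begin{lemma}\label{L:gauss}
For $t\geq0$ we have
\[
\big|\mathbf 1_{\xi\neq0}\,\re^{-\theta\xi^2t}\big|_N\lesssim(1+t)^{-\frac14},\qquad\big|\xi\,\re^{-\theta\xi^2t}\big|_N\lesssim(1+t)^{-\frac34}.
\]
\end{lemma}

\begin{proof}
For $|\xi|\leq\xi_0$ and $j=0,1$ we have $\xi^{2j}\re^{-2\theta\xi^2t}\lesssim(1+t)^{-j}\re^{-\theta\xi^2(1+t)}$. The Gaussian decreases in $|\xi|$ and the points of $\Lambda_N$ have spacing $2\pi/(NT)$, so
\[
\frac1{NT}\sum_{\xi\in\Lambda_N\setminus\{0\}}\re^{-\theta\xi^2(1+t)}\leq\frac1{2\pi}\int_\R\re^{-\theta\xi^2(1+t)}\de\xi\lesssim(1+t)^{-\frac12}.\qedhere
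\]
\end{proof}

\section{Nonlinear Iteration Scheme}\label{S:scheme}

Fix $N\in\N$ and $v_0\in H^2_N$. The operator $\D\partial_x^2$ is skew-adjoint on $L^2_N$ with domain $H^2_N$, and $f$ is Lipschitz on bounded subsets of $H^2_N$. By the local theory of semilinear equations~\cite[Section~6.1]{Pazy}, equation~\eqref{e:sys} has a unique maximal solution
\[
\psi\in C([0,T_{\max}),H^2_N)\cap C^1([0,T_{\max}),L^2_N),\qquad\psi(0)=\phi+v_0,
\]
and $T_{\max}=\infty$ if $\|\psi(t)\|_{H^2_N}$ stays bounded.

\subsection{The Phase and the Forward-Modulated Perturbation}

We define the phase by
\begin{equation}\label{e:gamma}
\gamma_t=\Pi\big(\psi(t)-\phi(\cdot+\gamma)\big),\qquad\gamma(0)=0 .
\end{equation}
This is an ordinary differential equation in the finite-dimensional space $\TN$. Its right-hand side is continuous in $t$ and, because $\phi'$ is bounded, globally Lipschitz in $\gamma$. It therefore has a unique solution $\gamma\in C^1([0,T_{\max}),\TN)$. We set
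\[
X(x,t)=x+\gamma(x,t),\qquad w=\psi-\phi(X),\qquad\rho(t)=\|w(t)\|_{H^2_N}+\|\gamma_x(t)\| .
\]
Then $w$ has the same regularity as $\psi$, and $w(0)=v_0$ and $\gamma_t=\Pi w$. Substituting $\psi=\phi(X)+w$ in~\eqref{e:sys} and using $\D\phi''+f(\phi)=0$, we find
\begin{equation}\label{e:w}
w_t+\phi'(X)\gamma_t=\D w_{xx}+f'(\phi(X))w+\D\big(2\phi''(X)\gamma_x+\phi'(X)\gamma_{xx}\big)+\mathcal Q,
\end{equation}
where
\[
\mathcal Q=f(\phi(X)+w)-f(\phi(X))-f'(\phi(X))w+\gamma_x^2\,\D\phi''(X).
\]

\emph{All estimates in the rest of this section are made at times when $\|\gamma\|+\rho\leq1$.} For a fixed smooth $T$-periodic function $h$ and any $c\in\R$, we then have
\begin{equation}\label{e:comp}
\|h(X)\|_{W^{2,\infty}}\lesssim1,\qquad\|h(X)-h(\cdot+c)\|_{H^2_N}\lesssim\|\gamma-c\| .
\end{equation}
Both bounds follow from the chain rule and~\eqref{e:bern}. For the second, write the difference as $(\gamma-c)\int_0^1h'(x+c+s(\gamma-c))\de s$ and note that $\gamma-c\in\TN$. Since $f$ is a cubic polynomial, every term of $\mathcal Q$ is at least quadratic in $(w,\gamma_x)$, with coefficients bounded in $W^{2,\infty}$. Hence
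\begin{equation}\label{e:Q}
\|\mathcal Q\|_{L^1_N}+\|\mathcal Q\|_{H^2_N}\lesssim\rho^2 .
\end{equation}

\begin{lemma}[Equation for the Perturbation]\label{L:w}
We have $w_t=\B w+\mathcal R$, where $\mathcal R$ is continuous in time with values in $H^2_N$, and
\[
\|\mathcal R\|_{H^2_N}\lesssim\|\gamma_x\|+(\|\gamma\|+\rho)\rho .
\]
\end{lemma}

\begin{proof}
By~\eqref{e:w} and $\gamma_t=\Pi w$,
\[
\mathcal R=\big(f'(\phi(X))-f'(\phi)\big)w-\big(\phi'(X)-\phi'\big)\Pi w+\D\big(2\phi''(X)\gamma_x+\phi'(X)\gamma_{xx}\big)+\mathcal Q .
\]
We apply~\eqref{e:comp} with $c=0$, together with~\eqref{e:bern} and~\eqref{e:Pi}. The first two terms are $O(\|\gamma\|\rho)$ in $H^2_N$. The third is $O(\|\gamma_x\|)$, because $\gamma_x\in\TN$. The last is covered by~\eqref{e:Q}.
\end{proof}

\subsection{The Modulated Bloch Coefficients}

For $\xi\in\Lambda_N$ the function $g_\xi$ is $NT$-periodic, and we define
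\[
p_\xi(t)=\int\big(g_\xi(X)\cdot w+G_\xi\big),\qquad G_\xi(x,t)=\int_x^{X(x,t)}g_\xi(y)\cdot\phi'(y)\de y .
\]
Each $p_\xi$ is continuously differentiable, and $p_\xi(0)=\int g_\xi\cdot v_0$. The next proposition is the key step of the proof.

\begin{proposition}[Equations for the Critical Modes]\label{P:p}
For all $\xi\in\Lambda_N$,
\begin{align}
|\dot p_\xi-\lambda(\xi)p_\xi|&\lesssim\rho^2,\label{e:p1}\\
|\partial_t\hat\gamma(\xi)+\hat\gamma(\xi)-p_\xi|&\lesssim\|\gamma\|\rho.\label{e:p2}
\end{align}
\end{proposition}

\begin{proof}
We drop the index $\xi$, put $k=g\cdot\phi'$, and write $\equiv$ for equality up to $O(\rho^2)$. Let $h$ be smooth and $NT$-periodic with $\|h'\|_{L^\infty}\lesssim1$, and let $u\in H^1_N$ satisfy $\|u\|\lesssim\rho$. Integration by parts and the Cauchy-Schwarz inequality give
\begin{equation}\label{e:ibp}
\int h(X)\cdot u_x=-\int(1+\gamma_x)\,h'(X)\cdot u\equiv-\int h'(X)\cdot u .
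\end{equation}

Since $G_t=k(X)\gamma_t$ and $\|\gamma_t\|\lesssim\|w\|$, we have
\[
\dot p=\int g(X)\cdot\big(w_t+\phi'(X)\gamma_t\big)+\int\gamma_t\,g'(X)\cdot w\equiv\int g(X)\cdot\big(w_t+\phi'(X)\gamma_t\big).
\]
We insert~\eqref{e:w}. The contribution of $\mathcal Q$ is $O(\rho^2)$ by~\eqref{e:Q}. Two applications of~\eqref{e:ibp}, followed by~\eqref{e:g}, yield
\begin{equation}\label{e:part1}
\int g(X)\cdot\big(\D w_{xx}+f'(\phi(X))w\big)\equiv\int\big(\D^\top g''+f'(\phi)^\top g\big)(X)\cdot w=\lambda\int g(X)\cdot w .
\end{equation}
One more application, with the scalar functions $h=g\cdot\D\phi'$ and $u=\gamma_x$, yields
\begin{equation}\label{e:part2}
\int g(X)\cdot\D\big(2\phi''(X)\gamma_x+\phi'(X)\gamma_{xx}\big)\equiv\int W(X)\gamma_x,\qquad W:=g\cdot\D\phi''-g'\cdot\D\phi' .
\end{equation}
By $\A\phi'=0$ and~\eqref{e:g}, the Wronskian $W$ satisfies
\[
W'=g\cdot\D\phi'''-g''\cdot\D\phi'=-\big(f'(\phi)^\top g+\D^\top g''\big)\cdot\phi'=-\lambda k .
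\]
Moreover $\int W(X)(1+\gamma_x)=\int W$, because $W$ is $NT$-periodic and $X(NT,t)=X(0,t)+NT$. Therefore
\begin{equation}\label{e:part3}
\int W(X)\gamma_x=\int\big(W(x)-W(X)\big)=\lambda\int G .
\end{equation}
Together, \eqref{e:part1}--\eqref{e:part3} give $\dot p\equiv\lambda p$, which is~\eqref{e:p1}.

Next, $\gamma_t+\gamma=\Pi(w+\phi'\gamma)$ by~\eqref{e:Pi}, so that $\partial_t\hat\gamma+\hat\gamma=\int(g\cdot w+k\gamma)$. The $NT$-periodic function $x\mapsto\int_x^X(X-y)k(y)\de y$ has derivative $(1+\gamma_x)G-k\gamma$. Hence $\int k\gamma=\int(1+\gamma_x)G$, and
\[
\partial_t\hat\gamma+\hat\gamma-p=\int\big((g-g(X))\cdot w+\gamma_xG\big).
\]
Since $|g-g(X)|+|G|\lesssim|\gamma|$ pointwise, \eqref{e:p2} follows from the Cauchy-Schwarz inequality.
\end{proof}

\begin{remark}\label{R:inverse}
The following link with~\cite{JNRZ,HJPR} is not used in the proof. Suppose that $X(\cdot,t)$ has an inverse $y\mapsto y-\tilde\gamma(y)$, and let $v(y)=\psi(y-\tilde\gamma(y))-\phi(y)$. A change of variables gives $p_\xi=\int g_\xi\cdot\big((1-\tilde\gamma_y)v+\phi'\tilde\gamma\big)$. Thus $p_\xi$ is a critical Bloch coefficient of the combination on which $\partial_t-\A$ acts in the inverse-modulated equation of~\cite{HJPR}.
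\end{remark}

\section{Nonlinear Stability Analysis}\label{S:proof}

We use the elementary bounds, valid for fixed $0\leq a<1$ and $\nu>0$,
\begin{equation}\label{e:conv}
\int_0^s(1+s-r)^{-a}(1+r)^{-\frac32}\de r+\int_0^s\re^{-\nu(s-r)}(1+r)^{-a}\de r\lesssim(1+s)^{-a}.
\end{equation}
They follow by splitting the integrals at $r=s/2$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The case $E_0=0$ is trivial, so let $E_0>0$. We take $\gamma_\nl=\gamma$ and consider the continuous function
\[
\eta(t)=\sup_{0\leq s\leq t}\Big[(1+s)^{\frac34}\rho(s)+\|\gamma(s)\|\Big],\qquad0\leq t<T_{\max}.
\]
We claim that there is $C\geq1$, independent of $N$, $t$ and $v_0$, such that
\begin{equation}\label{e:key}
\eta(t)\leq1\quad\Longrightarrow\quad\eta(t)\leq C\big(E_0+\eta(t)^2\big).
\end{equation}

Assume $\eta(t)\leq1$, put $K=E_0+\eta(t)^2$, and let $s\in[0,t]$. Since $|p_\xi(0)|\lesssim\|v_0\|_{L^1_N}$, integration of~\eqref{e:p1} gives
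\[
|p_\xi(s)|\lesssim K\re^{-\theta\xi^2s}+K\int_0^s\re^{-\theta\xi^2(s-r)}(1+r)^{-\frac32}\de r .
\]
By Minkowski's inequality, Lemma~\ref{L:gauss} and~\eqref{e:conv},
\begin{equation}\label{e:pest}
|p(s)|_N\lesssim K,\qquad|\mathbf 1_{\xi\neq0}\,p(s)|_N\lesssim K(1+s)^{-\frac14},\qquad|\xi p(s)|_N\lesssim K(1+s)^{-\frac34}.
\end{equation}
Integration of~\eqref{e:p2} gives
\begin{equation}\label{e:gint}
\hat\gamma(\xi,s)=\int_0^s\re^{-(s-r)}\big(p_\xi(r)+q_\xi(r)\big)\de r,\qquad\text{with}\quad\max_\xi|q_\xi(r)|\lesssim K(1+r)^{-\frac34}.
\end{equation}
From~\eqref{e:bern} and~\eqref{e:conv}, \eqref{e:pest}, \eqref{e:gint} we obtain
\[
\|\gamma(s)\|\lesssim K,\qquad\|\gamma_x(s)\|\lesssim K(1+s)^{-\frac34}.
\]
Lemma~\ref{L:w} now shows that $\|\mathcal R(s)\|_{H^2_N}\lesssim K(1+s)^{-3/4}$. By Duhamel's formula and Proposition~\ref{P:lin},
\[
\|w(s)\|_{H^2_N}\lesssim\re^{-\mu s}E_0+K\int_0^s\re^{-\mu(s-r)}(1+r)^{-\frac34}\de r\lesssim K(1+s)^{-\frac34}.
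\]
This proves~\eqref{e:key}.

Let $\varepsilon=1/(4C^2)$ and $E_0<\varepsilon$. We have $\eta(0)\leq E_0$. At a time with $\eta(t)=2CE_0<1$, the implication~\eqref{e:key} would give $2CE_0\leq CE_0+4C^3E_0^2<2CE_0$, which is impossible. Hence $\eta<2CE_0$ on $[0,T_{\max})$. By~\eqref{e:comp},
\[
\|\psi(t)-\phi\|_{H^2_N}\lesssim\|w(t)\|_{H^2_N}+\|\gamma(t)\|\lesssim E_0 .
\]
Thus $T_{\max}=\infty$, the first bound in~\eqref{e:m1} holds, and all the estimates above are valid for all times with $E_0$ in place of $K$. Since $\gamma\in C^1([0,\infty),\TN)$, the phase has the required regularity. Since $\gamma_x$ and $\gamma_t=\Pi w$ lie in $\TN$, the bounds~\eqref{e:m3} follow from~\eqref{e:bern}, \eqref{e:Pi} and $\eta<2CE_0$.

It remains to identify the limiting phase. The function $p_0$ is real and $\lambda(0)=0$, so~\eqref{e:p1} gives $|\dot p_0(t)|\lesssim E_0(1+t)^{-3/2}$. Hence $\sigma_\nl:=T^{-1}\lim_{t\to\infty}p_0(t)$ exists, and
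\[
|\sigma_\nl|\lesssim E_0,\qquad|p_0(t)-T\sigma_\nl|\lesssim E_0(1+t)^{-\frac12}.
\]
This completes~\eqref{e:m1}. The constant function $c=\sigma_\nl/N$ has Fourier coefficients $\hat c(0)=T\sigma_\nl$ and $\hat c(\xi)=0$ for $\xi\neq0$. Therefore $|\hat c|_N\lesssim E_0$, and the second bound in~\eqref{e:pest} gives $|p(t)-\hat c|_N\lesssim E_0(1+t)^{-1/4}$. By~\eqref{e:gint},
\[
\|\gamma(t)-c\|\leq\re^{-t}|\hat c|_N+\int_0^t\re^{-(t-r)}\big(|p(r)-\hat c|_N+|q(r)|_N\big)\de r\lesssim E_0(1+t)^{-\frac14}.
\]
Finally, $\|\psi(t)-\phi(\cdot+c)\|_{H^2_N}\lesssim\|w(t)\|_{H^2_N}+\|\gamma(t)-c\|$ by~\eqref{e:comp}. This proves~\eqref{e:m2}.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{P:lin}}\label{S:app}

We first prove the resolvent bound
\begin{equation}\label{e:res}
\|u\|\lesssim\|(z-\B)u\|,\qquad u\in H^2_N,\quad\Re z\geq0,
\end{equation}
with a constant independent of $z$ and $N$. Functions now take values in $\C^2$, and the inner product $\langle\cdot,\cdot\rangle$ of $L^2_N$ is linear in its first argument. Let $m$ be the supremum of the operator norm of $S(x)$, and let $R=2(1+m)^2$.

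\paragraph{Large $z$.} Let $|z|\geq R$ and $h=(z-\A)u$. Write $u=u_++u_-$, where $u_\pm$ take values in the orthogonal eigenspaces $\ker(\J\mp\ri)$. By~\eqref{e:A},
\[
(z+1)\|u_\pm\|^2\mp\ri\beta\|u_\pm'\|^2=\langle h,u_\pm\rangle\pm\ri\langle Su,u_\pm\rangle .
\]
For at least one of the two signs we have $\mp\beta\,\Im z\geq0$. Call the corresponding component $u_1$ and the other one $u_2$. For $u_1$, the left-hand side has modulus at least $|z|\|u_1\|^2$. For $u_2$, we take real parts and use that $\langle Su_2,u_2\rangle$ is real. This gives
\[
|z|\|u_1\|\leq\|h\|+m\|u\|,\qquad\|u_2\|\leq\|h\|+m\|u_1\| .
\]
Hence $\|u\|\leq\|h\|+(1+m)\|u_1\|\leq\frac32\|h\|+\frac12\|u\|$, that is, $\|u\|\leq3\|(z-\A)u\|$.

Now let $b=(z-\B)u$. By~\eqref{e:g} and~\eqref{e:Pi},
\[
\widehat{\Pi b}(\xi)=(z-\lambda(\xi)+1)\,\widehat{\Pi u}(\xi),\qquad\xi\in\Lambda_N .
\]
The factor has real part at least $1$, so $\|\Pi u\|\leq\|\Pi b\|\lesssim\|b\|$. Thus $\|u\|\leq3\|b-\phi'\Pi u\|\lesssim\|b\|$.

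\paragraph{Bounded $z$.} On each summand $\re^{\ri\xi x}L^2_\per(0,T)$ of $L^2_N$, the operator $\B$ acts as a member of one of the two $N$-independent families
\[
\A_\xi-\phi'\ell_\xi\quad(|\xi|\leq\xi_0),\qquad\qquad\A_\xi\quad(\xi_0\leq|\xi|\leq\pi/T).
\]
These operators have compact resolvent. Within each family they depend continuously on $\xi$ as bounded maps from $H^2_\per(0,T)$ to $L^2_\per(0,T)$.

None of them has an eigenvalue with $\Re z\geq0$. For the second family this is (ii), since $\A_{\pi/T}$ is similar to $\A_{-\pi/T}$. For the first, suppose that $(z-\A_\xi+\phi'\ell_\xi)U=0$ with $U\neq0$. Applying $\ell_\xi$ gives $(z-\lambda(\xi)+1)\ell_\xi(U)=0$. Hence $\ell_\xi(U)=0$ and $\A_\xi U=zU$, and (ii) forces $\xi=0$. Cutting off the periodic function $U$ on long intervals shows that $z$ is in the spectrum of $\A$ on $L^2(\R)$, so $z=0$ by (i). By (iii), $U$ is a multiple of $\phi'$. This contradicts $\ell_0(U)=0$.

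The resolvents of both families are therefore continuous in $(z,\xi)$, and hence bounded on the compact parameter sets where $\Re z\geq0$ and $|z|\leq R$. Since the summands are orthogonal, \eqref{e:res} holds for these $z$ as well.

\paragraph{Conclusion.} The operator $\B$ is the sum of the skew-adjoint operator $\D\partial_x^2$ and an operator that is bounded on $L^2_N$ uniformly in $N$. It thus has compact resolvent and generates a $C_0$-semigroup with $\|\re^{\B t}u\|\leq\re^{\omega t}\|u\|$, where $\omega$ does not depend on $N$. The direct sum of these semigroups over $N\in\N$ is a $C_0$-semigroup on the Hilbert space $\bigoplus_NL^2_N$. By~\eqref{e:res}, the resolvent of its generator exists and is uniformly bounded on $\{\Re z>0\}$. The Gearhart-Pr\"uss theorem~\cite[Theorem~V.1.11]{EN} states that a $C_0$-semigroup on a Hilbert space with this property decays exponentially in operator norm. Hence $\|\re^{\B t}u\|\lesssim\re^{-\mu t}\|u\|$ for some $\mu>0$ independent of $N$.

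Finally, $\re^{\B t}$ commutes with $\B$. The graph norm $\|u\|+\|\B u\|$ is equivalent to $\|u\|_{H^2_N}$ uniformly in $N$, by the above splitting of $\B$ and the inequality $\|u'\|^2\leq\|u\|\|u''\|$. The same decay therefore holds in $H^2_N$. \qed

\end{document}
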